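\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{mod}

\title{A short proof of the ergodicity of conformal measures\\ for unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of Prado's theorem \cite{P} on the ergodicity of conformal measures for polynomials with one critical point.

Let $f$ be a polynomial of degree $d\ge2$ with Julia set $J$, and let $\delta>0$. A Borel probability measure $\mu$ on $J$ is \emph{$\delta$-conformal} if
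\[
\mu(f(A))=\int_A|Df|^\delta\,d\mu
\]
for every Borel set $A$ on which $f$ is injective. Such a measure exists for some $\delta$, by Sullivan \cite{S}. It is \emph{ergodic} if every Borel set $X$ with $f^{-1}(X)=X$ has measure $0$ or $1$.

Assume that $f$ has a single critical point. If $d$ is even, $f$ is called \emph{unimodal}. A \emph{renormalization} of period $p>1$ is a polynomial-like restriction $R=f^p:U\to V$ of degree $d$ whose filled Julia set $K(R)$ is connected and contains the critical point. Its modulus is $\Mod(V\setminus\overline U)$. The map $f$ is \emph{infinitely renormalizable} if arbitrarily large periods occur. It has \emph{a priori bounds} if, for some $\epsilon>0$, arbitrarily large periods occur with modulus at least $\epsilon$.

\begin{thm}\label{main}
Let $f$ be a polynomial with a single critical point and connected Julia set. Assume one of the following:
\begin{enumerate}
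\item[(i)] all cycles of $f$ are repelling, and $f$ is at most finitely renormalizable or has a priori bounds;
\item[(ii)] $f$ has a parabolic or an attracting cycle;
\item[(iii)] $f$ is unimodal with real coefficients.
\end{enumerate}
Then for each $\delta>0$ there is at most one $\delta$-conformal measure, and every conformal measure is ergodic.
\end{thm}

In \cite{P}, case (i) is stated for quadratic polynomials satisfying the secondary limb condition, whose cycles are repelling by definition. So Theorem~\ref{main} contains Prado's theorem, and shows that neither restriction is needed. The proof also applies when the critical point escapes, which gives:

\begin{cor}\label{real}
Every conformal measure of a real unimodal polynomial is ergodic.
\end{cor}

Prado works with density points, in analogy with the theorem of Blokh and Lyubich \cite{BL} for interval maps. He proves, class by class, that the orbits avoiding the critical point (or the parabolic point) form a null set. He then carries density to the critical point. This uses the shrinking of all puzzle pieces and, for each class, complex bounds with an extra \emph{unbranched} property. His parabolic case has its own argument, which relies on work of Denker and Urba\'nski. The theorem has since been used, for example, in \cite{RS}. Uniqueness of conformal measures is also studied in \cite{GS} under summability conditions and in \cite{AL} for Feigenbaum maps.

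We compare two conformal measures directly. Whichever gives more mass to a set $T$ near the critical point also gives more mass, up to a constant, to every undistorted copy of $T$. If these copies are small and carry both measures, the measures cannot be singular. The orbits that miss $T$ turn out to be conical, and the same comparison disposes of them. Density points, the shrinking of non-critical pieces and unbranched bounds are not used, and the parabolic case takes a few lines.

As in \cite{P}, lower bounds on moduli are quoted and not reproved. We need two, Theorems~\ref{puzzle} and~\ref{realbounds}. Apart from these we use Ma\~n\'e's theorem and textbook facts \cite{Mat,Mc1,Mi}.

\medskip
\noindent{\bf Credits.} Pulling back from the critical point with bounded distortion is the idea of \cite{P}. Comparing two conformal measures on balls goes back to \cite{S}. Lemma~\ref{conical} is a form of the known uniqueness on the conical set \cite{DMNU,Mc2}. Lemmas~\ref{meet} and~\ref{land} adapt results of McMullen \cite[Chapters 7, 8]{Mc1}. The spacing of small Julia sets was studied by Lyubich \cite[\S9]{L} under the secondary limb condition. The points that we believe to be new are the reduction to Proposition~\ref{crit} and its verification in \S\ref{inf} from a priori bounds alone.

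\section{Puzzles and renormalization}

Affine conjugacies preserve conformal measures, so we take $f(z)=z^d+c$. Let $P$ be the closure of $\{f^k(0):k\ge1\}$. Every disc $B(z,\eta)$ with $z\in J$ contains a point where the Green function exceeds some $\gamma(\eta)>0$. Therefore:
\begin{itemize}
\item[(E)] For $z\in J$ and $k\ge0$, the diameter of $f^k(B(z,\eta))$ has a positive lower bound depending only on $\eta$. It tends to infinity with $k$, uniformly in $z$.
\end{itemize}

If $f^k(x)$ lies in a topological disc $O$, the \emph{pull backs of $O$ along the orbit} are the components of $f^{-j}(O)$ containing $f^{k-j}(x)$, for $1\le j\le k$. If none contains $0$, then $f^{-k}$ has a univalent branch on $O$ sending $f^k(x)$ to $x$.

\begin{definition}
A point $x\in J$ is \emph{$\rho$-conical} if such a branch exists on $B(f^k(x),\rho)$ for infinitely many $k$. It is \emph{conical} if this holds for some $\rho>0$. We write $N$ for the set of non-conical points of $J$.
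\end{definition}

A disc disjoint from $P$ has no pull back containing $0$. Hence
\begin{equation}\label{omega}
\omega(x)\subset P\cap J\qquad\text{for all }x\in N.
\end{equation}

\subsection{Finitely renormalizable polynomials}

In this subsection $J$ is connected, all cycles are repelling, and $f$ is at most finitely renormalizable.

\begin{theorem}[Ma\~n\'e \cite{Ma}]
Let $y\in J$ be neither a parabolic periodic point nor in the $\omega$-limit set of a recurrent critical point. For every $\eta>0$ there is a disc $O\ni y$ such that all components of all the sets $f^{-k}(O)$ have diameter less than $\eta$.
\end{theorem}

\begin{lemma}\label{nonrec}
If $0$ is not recurrent, then every point of $N$ is eventually mapped to $0$.
\end{lemma}

\begin{proof}
Here $0\notin P$. If the orbit of $x\in N$ misses $0$, then by \eqref{omega} it stays at some distance $\eta>0$ from $0$. Ma\~n\'e's theorem, applied at a point of $\omega(x)$, shows that $x$ is conical. This is a contradiction.
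\end{proof}

For the recurrent case we use a Yoccoz puzzle. Cut the disc bounded by an equipotential along the external rays landing on a finite union $\mathcal A$ of repelling cycles. The resulting open discs are the pieces of depth $0$. The components of their preimages under $f^m$ are the pieces of depth $m$, and these cover $J\setminus f^{-m}(\mathcal A)$. If two pieces meet, the deeper one lies in the other.

\begin{theorem}[Lyubich, Kahn--Lyubich]\label{puzzle}
If $0$ is recurrent, there are $\epsilon>0$ and a puzzle with pieces $V^1\supset W^1\supset V^2\supset W^2\supset\dots\ni0$ such that $W^n$ is the pull back of $V^n$ along the first return of $0$ to $V^n$, and $\Mod(V^n\setminus\overline{W^n})\ge\epsilon$.
\end{theorem}

For $d=2$ this is the bound from \cite{L} that is also used in \cite{P}. For all $d$ it is \cite[Theorem B]{KL}; see also \cite[Theorem 2.1]{AKLS}, and \cite[\S2.2]{KvS} for the choice of the first piece when $f$ is renormalizable. It takes the place of the estimates of Levin and van Strien that \cite{P} uses for finitely renormalizable real maps. The Gr\"otzsch inequality gives $\diam V^n\to0$.

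\begin{lemma}\label{pieces}
For each $n$, the set $N$ is covered by pairwise disjoint sets $g(W^n)$, where each $g$ is a univalent branch of some $f^{-k}$ defined on $V^n$.
\end{lemma}

\begin{proof}
Write $V=V^n$ and $W=W^n$, and let $m$ be the depth of $W$. Suppose that the orbit of $x\in J$ never enters $W$. If $\omega(x)$ meets a piece of depth $m$, the pull backs of that piece along the orbit are deeper than $W$ and not contained in it. They therefore miss $0$, and $x$ is conical. Otherwise $\omega(x)=f^m(\omega(x))\subset\mathcal A$. Then $x$ lands on a repelling cycle without meeting $0$, and is again conical.

So each $x\in N$ enters $W$ at a first time $k\ge0$. A component of $f^{-j}(V)$ with $j\ge1$ that contains $0$ lies in $W$. Hence no pull back of $V$ along $x,\dots,f^k(x)$ contains $0$, and we obtain $g$. The pull backs of $W$ along this orbit are disjoint from $W$, so all points of $g(W)$ first enter $W$ at time $k$. Thus distinct branches give disjoint sets.
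\end{proof}

\subsection{Complex bounds}

\begin{theorem}[{Levin--van Strien \cite[Theorem A]{LvS}}]\label{realbounds}
If $d$ is even, $c$ is real and $f$ is infinitely renormalizable, then $f$ has a priori bounds.
\end{theorem}

We use bounds on moduli through the following compactness theorem.

\begin{theorem}[{\cite[Theorem 5.8]{Mc1}}]\label{compact}
Let $F_n$ be polynomial-like maps of degree $d$ with moduli at least $\epsilon$. Suppose that the sets $K(F_n)$ are connected, lie in a fixed bounded set, and have diameters bounded below. Then a subsequence converges to a polynomial-like map $Q$ of degree $d$, uniformly on compact subsets of the domain of $Q$. Along it, every neighborhood of $K(Q)$ eventually contains $K(F_n)$.
\end{theorem}

\subsection{Small Julia sets}

In this subsection all cycles of $f$ are repelling and $f$ has a priori bounds. In particular the filled Julia set of $f$ equals $J$. Let $R=f^p:U\to V$ be a renormalization of modulus at least $\epsilon$, and put $K=K(R)$.

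For $0<i<p$, the map $f^{p-i}$ sends $V_i=f^i(U)$ conformally onto $V$. It conjugates a polynomial-like restriction $R_i=f^p:U_i\to V_i$ to $R$. The filled Julia set of $R_i$ is $K_i=f^i(K)$, and its critical point $c_i$ satisfies $f^{p-i}(c_i)=0$. The index $0$ refers to $R$ itself. We put
\[
K^*=K_1\cup\dots\cup K_{p-1}.
\]
The points $c_i$ are distinct because $0$ is not periodic, and $c_i$ is the only critical point of $f^p$ in $U_i$. Also $U_i\setminus K_i$ contains an annulus of modulus at least $\epsilon/d$ around $K_i$. So, for some $\kappa=\kappa(\epsilon,d)>0$,
\begin{equation}\label{space}
c_j\notin U_i\quad\text{and}\quad\dist(c_j,K_i)\ge\kappa\diam K_i\qquad(j\ne i).
\end{equation}
Finally, $f^p$ is injective on $U\cap U_i$ for $0<i<p$, since $f$ is injective on $V_i$ and $f^{p-1}$ is injective on $f(U)$.

\begin{lemma}\label{meet}
Let $F:U\to V$ and $\tilde F:\tilde U\to\tilde V$ be any polynomial-like maps that agree and are injective on $U\cap\tilde U$. Then $\Lambda=K(F)\cap K(\tilde F)$ is a finite set of repelling periodic points.
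\end{lemma}

\begin{proof}
The map $F$ is proper and injective from $U\cap\tilde U$ to $Y=V\cap\tilde V$. So it maps components conformally onto components. Since $U\cap\tilde U\Subset Y$, its inverse contracts the hyperbolic metric of $Y$ by a uniform factor $\lambda<1$. The compact set $\Lambda$ is forward invariant and meets only finitely many components of $Y$, say $s$. Take any $s+1$ points of $\Lambda$. For each $m$, two of them have $F^m$-images in one component, so these two are at distance $O(\lambda^m)$. Hence $\Lambda$ has at most $s$ points. The map $F$ permutes them and is expanding at each.
\end{proof}

\begin{lemma}\label{land}
We have $\diam K\to0$ as $p\to\infty$. For each $R$, every point of $N$ lands in $K$, at a non-periodic point.
\end{lemma}

\begin{proof}
If the first claim failed, Theorem~\ref{compact} would give infinitely many iterates $f^p$ uniformly bounded on a disc about $0\in J$, contrary to (E).

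For every $R$ we have $P\subset K\cup K^*$, so a cycle in $P$ meets $K$. By the first claim it would contain $0$, which is impossible. Thus $P$ has no periodic points. By Lemma~\ref{meet}, $P$ is the \emph{disjoint} union of the compact sets $P\cap K$ and $P\cap K^*$, each forward invariant under $f^p$.

Let $x\in N$. By \eqref{omega}, the $f^p$-orbit of some iterate of $x$ converges to $P$ and accumulates on $P\cap K$. It cannot jump from a small neighborhood of $P\cap K$ to one of $P\cap K^*$. So it eventually stays in $U$, which means that it lands in $K$. The landing point is not periodic, again by \eqref{omega}.
\end{proof}

\begin{lemma}\label{pull}
Let $O\subset V\setminus K^*$ be a topological disc. The set of points whose first landing in $K$ occurs in $O$ is a disjoint union of sets $g(K\cap O)$, where each $g$ is a univalent branch of some $f^{-k}$ defined on $O$.
\end{lemma}

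\begin{proof}
Let $x$ first land in $K$ at time $k$, with $f^k(x)\in O$. Suppose that a pull back $O_j\subset f^{-j}(O)$ along this orbit meets $K$. Then $O$ meets $f^j(K)$, so $j=lp$ for some $l\ge1$. The component of $f^{-j}(V)$ meeting $K$ is $R^{-l}(V)$, so it contains $O_j$. Hence $f^{k-j}(x)\in R^{-l}(K)=K$, contrary to the choice of $k$.

So all these pull backs miss $K$, and in particular miss $0$. This gives $g$, and shows that all points of $g(K\cap O)$ first land in $K$ at time $k$. Disjointness follows.
\end{proof}

\section{Comparison estimates}

A $\delta$-conformal measure $\mu$ satisfies
\begin{equation}\label{conf}
\mu(f^k(A))\le\int_A|Df^k|^\delta\,d\mu,\qquad\qquad\mu(g(A))=\int_A|Dg|^\delta\,d\mu,
\end{equation}
where $g$ is any univalent branch of $f^{-k}$ defined near $A$. An open set meeting $J$ has an iterate covering $J$, so it has positive measure.

We use Koebe's theorem in the following form. Let $g$ be univalent on a topological disc $O$, and let $A\subset O$ have hyperbolic diameter at most $C$. Then there is $C'$, depending only on $C$, such that for all $a,z\in A$
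\[
|Dg(z)|\le C'|Dg(a)|,\qquad\diam g(A)\le C'\dist(g(a),\partial g(O)).
\]
An annulus of definite modulus around $A$ in $O$ gives such a bound $C$.

\medskip
\emph{In this section $\mu$ and $\nu$ are mutually singular $\delta$-conformal measures.} A family of sets has \emph{multiplicity} at most $C$ if no point belongs to more than $C$ of its members.

\begin{lemma}\label{cover}
Let $E\subset J$ and $C>0$. Suppose that for arbitrarily small $\eta$, the set $E$ has a countable cover of multiplicity at most $C$ by Borel sets $S$ with $\diam S<\eta$ and $\mu(S)\le C\nu(S)$. Then $E$ is $\mu$-null.
\end{lemma}

\begin{proof}
Let $L$ be compact with $\nu(L)=0$, and let $L_\eta$ be its $\eta$-neighborhood. The outer $\mu$-measure of $E\cap L$ is at most
\[
\sum_{S\cap L\ne\emptyset}\mu(S)\le C^2\nu(L_\eta),
\]
which tends to $0$ with $\eta$. By singularity, $\mu$ is carried by countably many such sets $L$.
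\end{proof}

\begin{lemma}\label{conical}
Both $\mu$ and $\nu$ are carried by $N$.
\end{lemma}

\begin{proof}
Fix $\rho>0$. Let $x$ be $\rho$-conical, let $g$ be one of the corresponding branches on $B(y,\rho)$, where $y=f^k(x)$, and put $s=|Dg(y)|$. By Koebe's theorem, the closed disc $S=\overline B(x,s\rho/8)$ satisfies
\[
g(B(y,\rho/10))\subset S\subset g(\overline B(y,\rho/2)).
\]
The numbers $\nu(B(y,\rho/10))$, $y\in J$, have a positive lower bound. So \eqref{conf} gives $\mu(S)\le C_1s^\delta\le C_2\nu(S)$, with constants independent of $x$ and $k$. By (E), $s\to0$ as $k\to\infty$. The Besicovitch covering theorem \cite[Theorem 2.7]{Mat} extracts from these discs the covers required in Lemma~\ref{cover}. Hence the $\rho$-conical points form a $\mu$-null set. Now let $\rho\to0$, and exchange $\mu$ and $\nu$.
\end{proof}

\begin{proposition}\label{crit}
The following situation is impossible. There is a constant $C$ such that for every $\eta>0$ one can find a Borel set $T\subset J$ and countably many triples $(g,O,A)$ satisfying:
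\begin{enumerate}
\item[(a)] $O$ is a topological disc with $\diam O<\eta$, and $g$ is a univalent branch of some $f^{-k}$ on $O$;
\item[(b)] $A\subset T\cap O$ is a Borel set of hyperbolic diameter at most $C$ in $O$;
\item[(c)] $\mu(T)\le C\mu(A)$ and $\nu(T)\le C\nu(A)$;
\item[(d)] the sets $g(A)$ cover $N$ with multiplicity at most $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
After exchanging $\mu$ and $\nu$ if necessary, we have $\mu(T)\le\nu(T)$ for a sequence $\eta\to0$. For each triple and any $a\in A$, Koebe's theorem and (c) give
\[
\mu(g(A))\le C_1|Dg(a)|^\delta\mu(T)\le C_1|Dg(a)|^\delta\nu(T)\le C_2\,\nu(g(A)).
\]
The disc of radius $\diam g(A)/C'$ about $g(a)\in J$ is mapped by $f^k$ into $O$. So, by (E), the diameters of the sets $g(A)$ tend to $0$ uniformly with $\eta$. By Lemma~\ref{cover}, $N$ is $\mu$-null. This contradicts Lemma~\ref{conical}.
\end{proof}

\section{Proof of Theorem 1}

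It is enough to show that two $\delta$-conformal measures are never mutually singular. Indeed, suppose that $\mu\ne\nu$ are $\delta$-conformal. The signed measure $\mu-\nu$ satisfies the conformality identity, and hence so do its positive and negative parts. After normalization they form a singular pair. This gives uniqueness. If $f^{-1}(X)=X$ and $\mu(X)>0$, the normalized restriction of $\mu$ to $X$ is $\delta$-conformal. By uniqueness it equals $\mu$, so $\mu(X)=1$.

Case (iii) reduces to the other two. There $f$ is affinely conjugate to $z^d+c$ with $c$ real, so $P\subset\mathbb R$. Since $P$ contains all Cremer points and the boundaries of all Siegel discs, $f$ has no irrationally indifferent cycle. So either (ii) holds, or all cycles are repelling and (i) holds by Theorem~\ref{realbounds}.

From now on we assume that $\mu$ and $\nu$ are mutually singular, and derive a contradiction.

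\subsection{The finitely renormalizable case}

If $0$ is not recurrent, Lemmas~\ref{conical} and~\ref{nonrec} show that each measure has an atom at some iterated preimage of $0$. Following this atom until it first reaches $0$, we find that both measures have an atom at $0$. So they are not singular.

If $0$ is recurrent, take $O=V^n$, $A=T=W^n\cap J$, and the branches of Lemma~\ref{pieces}. This is the situation excluded by Proposition~\ref{crit}.

\subsection{The infinitely renormalizable case}\label{inf}

Take a sequence of renormalizations $R$ with moduli at least $\epsilon$ and periods $p\to\infty$. We omit the index, pass to subsequences freely, and always assume that $p$ is large. Constants are independent of $p$.

We apply Proposition~\ref{crit} with $T=K$. If $\dist(K,K^*)/\diam K$ is bounded below, Lemmas~\ref{land} and~\ref{pull} allow us to take $A=K$, and the proof is over. The three steps below cover the general case, and replace the unbranched bounds of \cite{P}. Rescale so that $\diam K=1$. By Theorem~\ref{compact} we may assume that $R\to Q$. Fix a topological disc $D\supset K(Q)$ compactly contained in the domain of $Q$.

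\medskip
\noindent{\bf Step 1: $K^*$ approaches $K$ only near a finite set.} Consider the sets $K_i$, $0<i<p$, that meet $D$, and apply \eqref{space}. Their diameters are bounded below because $c_i\notin U$. They are bounded above because $\dist(0,K_i)\ge\kappa\diam K_i$. Hence their critical points lie in a bounded set and are a definite distance apart, so there are boundedly many such $K_i$.

We may therefore assume that the corresponding maps $R_i$ converge to $Q_1,\dots,Q_s$. Put $Z=K(Q_1)\cup\dots\cup K(Q_s)$. Each compact subset of $D\setminus Z$ misses $K^*$ for large $p$. By Hurwitz's theorem, $Q$ and $Q_l$ agree and are injective on the intersection of their domains. By Lemma~\ref{meet},
\[
X=Z\cap K(Q)
\]
is a finite set of repelling periodic points of $Q$.

\medskip
\noindent{\bf Step 2: discs of definite mass.} Let $B\subset D$ be a connected open set meeting $J(Q)$, and let $y\in B\cap K(Q)\setminus X$. Join $y$ to a point outside $K(Q)$ by an arc in $B\setminus X$, and stop at its first point on $J(Q)$. The resulting arc, possibly a single point, lies in $K(Q)\setminus X$ and so misses $Z$. Thickening it, we get topological discs
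\[
y\in O'\Subset O\Subset B\setminus Z,\qquad O'\cap J(Q)\ne\emptyset.
\]
Call $(O,O')$ a \emph{pair in $B$}. For a fixed pair and large $p$ we have $O\subset V\setminus K^*$, and we claim that
\begin{equation}\label{mass}
\mu(K)\le C\mu(K\cap O'),\qquad\nu(K)\le C\nu(K\cap O').
\end{equation}
Indeed, $Q$ has no attracting cycle, since one would persist for $R$. As $O'$ meets $J(Q)$, there are $M$ and an open set $O''\Subset O'$ such that $Q^M$ is defined near $\overline{O''}$ and $Q^M(O'')\supset K(Q)$. For large $p$ it follows that $R^M(K\cap O'')=K$, with $|DR^M|$ bounded on $O''$. This derivative is unaffected by the rescaling, so \eqref{conf} gives \eqref{mass}.

\medskip
\noindent{\bf Step 3: the cover.} Choose an integer $q$ and disjoint round discs $B_b\Subset D$ centered at the points $b\in X$, so that a branch of $Q^{-q}$ fixing $b$ is defined near $\overline{B_b}$ with derivative less than $1/2$ in modulus. For large $p$, the map $R^{-q}$ has a nearby branch $h_b:B_b\to B_b$ with $|Dh_b|<1/2$, whose fixed point tends to $b$. Let $B_b'$ be the concentric disc of half the radius. Fix $r>0$ with $B(b,r)\subset h_b(B_b')$ for all $b$ and all large $p$. Then every non-periodic point of $K\cap B(b,r)$ has the form
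\[
h_b^j(y),\qquad j\ge1,\quad y\in K\cap B_b'\setminus B(b,r).
\]

Let $L=K(Q)\setminus\bigcup_bB(b,r)$. By Step 2 and compactness, we can cover $L$ by the discs $O'$ of finitely many pairs in $D$, and each $L\cap\overline{B_b'}$ by the discs $O'$ of finitely many pairs in $B_b$. To a pair in $D$ attach the map $h=\mathrm{id}$. To a pair in $B_b$ attach all the maps $h=h_b^j$ with $j\ge1$. For large $p$ the following hold.
\begin{itemize}
\item The sets $h(K\cap O')$ lie in $K$ and cover its non-periodic points. This is because $K$ lies in any given neighborhood of $K(Q)$.
\item Each disc $h(O)$ lies in $V\setminus K^*$. This is because $O$ misses $K^*$ and $f^p(K^*)\subset K^*$.
\item The discs $h(O)$ have bounded multiplicity. Indeed, for a pair in $B_b$ we have $O\Subset B_b\setminus\{b\}$, so $h_b^m(B_b)$ misses $O$ for some fixed $m$. Thus $h_b^j(O)$ and $h_b^{j'}(O)$ are disjoint when $|j-j'|\ge m$.
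\end{itemize}

Now undo the rescaling and take all triples $(g\circ h,\,O,\,K\cap O')$, where $g$ is one of the branches given by Lemma~\ref{pull} for the disc $h(O)$. Condition (a) of Proposition~\ref{crit} holds because $\diam K\to0$. Condition (b) holds because only finitely many pairs occur up to scale. Condition (c) is \eqref{mass}. Condition (d) follows from Lemmas~\ref{land} and~\ref{pull} and the list above. This is the desired contradiction.

\subsection{The parabolic case}

Suppose that $f$ has a parabolic cycle, and let $b$ be one of its points. The critical point lies in the basin of this cycle, so $P\cap J$ is the cycle. By the Leau--Fatou flower theorem, an orbit in $J$ that converges to the cycle lands on it. By \eqref{omega} and Lemma~\ref{conical}, each measure has an atom at an iterated preimage of $b$. As $Df\ne0$ on $J$, both have an atom at $b$, so they are not singular.

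Finally, if $f$ has an attracting cycle, or if the critical point escapes, then $P\cap J=\emptyset$. So $N$ is empty, contrary to Lemma~\ref{conical}. This proves Theorem~\ref{main} and Corollary~\ref{real}.\qed

\end{document}
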